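\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,enumerate,hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Noff}{N^{\mathrm{off}}_t}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[A quantitative form of Newman's conjecture]{A quantitative form of Newman's conjecture for the extended Selberg class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Dirichlet series of degree $d>0$ in the extended Selberg class, and let $\xi^F_t$ be its de Bruijn-Newman deformation. Dobner proved that for every $t<0$ the function $\xi^F_t$ has zeros off the critical line. We ask how many it has.

We show that there are always $\gg T\sqrt{\log T}$ such zeros up to height $T$. For a class of Euler products containing all automorphic $L$-functions, they make up a proportion at least $1/d$ of all the zeros. On the other hand, it is false in general that almost all zeros leave the line. For each integer $d\ge3$ we construct an $F$ for which a proportion at least $1-2/d$ stays on the line at every negative time.
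\end{abstract}
\maketitle

\section{Introduction}

Let $F(s)=\sum_{n\ge1}a_nn^{-s}$ be a member of the extended Selberg class $\mathcal S^\sharp$ of degree $d>0$, and let $\xi^F=\gamma F$ be its completion (see Section~2). Define $\Phi_F$ and the entire functions $\xi^F_t$, $t\in\R$, by $\xi^F_0=\xi^F$ and
\[
\xi^F_t\Big(\frac{1+iz}2\Big)=\int_{-\infty}^\infty e^{tu^2}\Phi_F(u)e^{izu}\,du .
\]
For $F=\zeta$ this family was studied by de Bruijn \cite{dB} and Newman \cite{Ne}. Their work gives a constant $\Lambda$ such that all zeros lie on the critical line $\Re s=\frac12$ exactly when $t\ge\Lambda$. The Riemann hypothesis says that $\Lambda\le0$. Newman conjectured that $\Lambda\ge0$, and this was proved by Rodgers and Tao \cite{RT}. Dobner \cite{Do} found a different proof, which gives $\Lambda_F\ge0$ for the corresponding constant of each $F$. Suo \cite{Su} has recently carried that proof over to the zeta functions attached to real powers of the theta function.

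Dobner's theorem says that the Riemann hypothesis fails for $\xi^F_t$ whenever $t<0$. In this paper we measure how badly it fails. Let $N_t(T)$ be the number of zeros $\rho$ of $\xi^F_t$ with $|\rho|\le T$, counted with multiplicity, and let $\Noff(T)$ be the number of these with $\Re\rho\ne\frac12$. We will see that $N_t(T)\sim\frac d\pi T\log T$. The almost periodicity argument of \cite{Do} yields $\Noff(T)\gg T$, and we know of no better bound in the literature. Our first result improves this for the whole class.

\begin{theorem}\label{general}
For every $F\in\mathcal S^\sharp$ of positive degree and every $t<0$,
\[
\Noff(T)\gg T\sqrt{\log T}\qquad(T\to\infty).
\]
\end{theorem}

For the $L$-functions of arithmetic we obtain the true order of magnitude.

\begin{theorem}\label{euler}
Let $F\in\mathcal S^\sharp$ have degree $d>0$. Suppose that $\log F(s)=\sum_p\sum_{j\ge1}b(p^j)p^{-js}$ for large $\Re s$, and that for some $\kappa>0$
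\begin{equation}\label{eq:hyp}
\sum_{p\le x}\frac{|a_p|^2\log p}{p}\sim\kappa\log x,\qquad
\sum_p\sum_{j\ge2}\frac{j^2|b(p^j)|^2\log p}{p^j}<\infty .
\end{equation}
Then for every $t<0$,
\[
\liminf_{T\to\infty}\frac{\Noff(T)}{N_t(T)}\ge\frac1d .
\]
\end{theorem}

The first condition in \eqref{eq:hyp} is a variant of a conjecture of Selberg \cite{Se}. As we explain in Section~2, the conclusion holds unconditionally for every product of standard $L$-functions of unitary cuspidal automorphic representations of the groups $\mathrm{GL}(n)$ over $\mathbb Q$.

When $d=1$, Theorem~\ref{euler} says that almost all zeros are off the line. The strongest form of Dobner's theorem that one could hope for is that this happens for every $F$. We show that it does not.

\begin{theorem}\label{example}
For every integer $d\ge3$ there is an entire $F\in\mathcal S^\sharp$ of degree $d$, with real coefficients $a_n\ll_\eps n^\eps$, such that for every $t<0$,
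\[
\limsup_{T\to\infty}\frac{\Noff(T)}{N_t(T)}\le\frac2d .
\]
\end{theorem}

So a lower bound for the proportion that is valid throughout $\mathcal S^\sharp$ can exceed the one in Theorem~\ref{euler} by at most a factor $2$. We have not been able to prove that the proportion is positive for every $F\in\mathcal S^\sharp$, nor to decide whether it equals $1$ for all automorphic $L$-functions.

We now describe the proofs. In the region $|\Re s|<\frac14|t|d\log T$, $\Im s\asymp T$, the function $\log|\xi^F_t(s)|$ is essentially bounded above by $(\Re s)^2/|t|+\log|\gamma(i\Im s)|$. Wherever this bound is nearly attained, the zeros have density $1/(\pi|t|)$ in the plane. We show that it is nearly attained unless a block $\sum_{n\approx N}a_nn^{-iy}$ of the Dirichlet series is extremely small. Counting zeros by means of $\log|\xi^F_t|$ in this way is in the spirit of Jessen and Tornehave \cite{JT}.

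The difficulty is to bound a block from below for most $y\in[T,2T]$ when $N$ grows with $T$. The Tur\'an-Nazarov inequality \cite{Na} loses a factor exponential in $N$. Estimates on the torus (compare \cite{Du}) transfer through Kronecker's theorem only when $T$ is far larger than we can allow. For Theorem~\ref{general} we prove an inequality for arbitrary Dirichlet polynomials, Lemma~\ref{small}, which loses only a power of $N$. Its proof uses a dimension count like the one behind Arveson's curvature invariant \cite{Ar}. For Theorem~\ref{euler} we mollify the blocks and correlate them with a sum over primes, which works up to $N=T^{1/2-\eps}$.

For Theorem~\ref{example} we solve a Fredholm equation to produce an $F$ which behaves as though its approximate functional equation had length $T$ rather than $T^{d/2}$. The freedom to do so is suggested by Hecke's case $\lambda>2$ \cite{He} and by the Fourier interpolation formulas of Kulikov, Nazarov and Sodin \cite{KNS}. Zeros on the line are then found by following an argument, as in Levinson's method \cite{Le}.

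\subsection{Notation}
We fix $t<0$ and put $\tau\coloneqq|t|$. The parameter $T$ is large and $L\coloneqq\log T$. We drop $F$ from the notation and write $\xi$ and $\xi_t$. Implicit constants may depend on $F$ and $t$, and on auxiliary quantities once these have been fixed, unless we say otherwise. The symbol $\int_{(c)}$ denotes integration upwards along the vertical line with real part $c$.

\section{The functions $\xi^F_t$ for negative $t$}

The class $\mathcal S^\sharp$ of Kaczorowski and Perelli \cite{KP} consists of the functions $F\not\equiv0$ with the following properties.
\begin{enumerate}[(i)]
\item $F(s)=\sum a_nn^{-s}$, with absolute convergence for $\Re s>1$.
\item $(s-1)^mF(s)$ is entire of finite order, where $m\ge0$ is the order of the pole at $1$.
\item There are $\alpha\ne0$, $Q>0$, $\omega_j>0$ and $\mu_j$ with $\Re\mu_j\ge0$ such that, with
\[
\gamma(s)\coloneqq\alpha s^m(s-1)^mQ^s\prod_{j=1}^k\Gamma(\omega_js+\mu_j),
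\]
the function $\xi\coloneqq\gamma F$ satisfies $\xi(s)=\overline{\xi(1-\bar s)}$.
\end{enumerate}
The degree is $d\coloneqq2\sum\omega_j$. If it is positive then $d\ge1$ \cite{CG,KP}. The function $\xi$ is entire of order one and decays exponentially in vertical strips. As in \cite[Section 3]{Do}, for any real $c$,
\begin{equation}\label{eq:conv}
\xi_t(s)=\frac1{i\sqrt{\pi\tau}}\int_{(c)}\xi(w)e^{(s-w)^2/\tau}\,dw .
\end{equation}
In particular $\xi_t(s)=\overline{\xi_t(1-\bar s)}$. Taking $c=\Re s$ and using the mean value property of $\xi$ with a radial Gaussian weight, we get the inverse formula
\begin{equation}\label{eq:inv}
\xi(s)=\frac1{\sqrt{\pi\tau}}\int_{-\infty}^\infty\xi_t(s+r)e^{-r^2/\tau}\,dr .
\end{equation}
The next lemma is proved in Section~\ref{lemmas}.

\begin{lemma}\label{count}
We have $\log|\xi_t(s)|\le\frac d2|\Re s|\log(|s|+2)+O(|s|+1)$ for all $s$, and $N_t(T)\sim\frac d\pi T\log T$.
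\end{lemma}

The condition $\Re\mu_j\ge0$ is used in this paper only to ensure that $\xi$ is entire. Our proofs therefore apply to any product of cuspidal automorphic $L$-functions over $\mathbb Q$, normalized so that the only possible pole is at $s=1$. Such a product satisfies \eqref{eq:hyp}. Indeed, $b(p^j)\ll p^{j\theta}$ for some $\theta<\frac12$ \cite{RS}, and Jiang \cite{Ji} has proved Hypothesis H of \cite{RS}, namely that $\sum_p|b(p^j)|^2p^{-j}\log^2p<\infty$ for each $j\ge2$. These facts give the second condition. Rankin-Selberg theory gives $\sum_{p,j}j^2|b(p^j)|^2p^{-j\sigma}\log p\sim\kappa/(\sigma-1)$ as $\sigma\to1^+$, with $\kappa\ge1$. The first condition then follows from Karamata's Tauberian theorem.

\section{Proof of the Lower Bounds}

The blocks mentioned in the introduction are
\[
S(u,y)\coloneqq\sum_{n=1}^\infty a_nn^{-iy}\exp\Big(-\frac\tau2(\log n-u)^2\Big)\qquad(u,y\in\R).
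\]
In the notation of \cite{Do} this is $e^{-\tau u^2/2}F_{2t}(-\tau u+iy)$. Since $\sum|a_n|n^{-2}<\infty$, we have $S(u,y)\ll e^{2u}$. Let $Z(T)$ be the number of zeros of $\xi_t$ with
\[
T<\Im\rho\le2T,\qquad \tfrac12<\Re\rho\le\tfrac14\tau dL .
\]
Our main tool is the following criterion, which we prove in Section~4.

\begin{theorem}\label{criterion}
Let $T\to\infty$ along a sequence, and let $U=U(T)\to\infty$ with $U\le\frac d2L$. Suppose that for all $0<a<b<1$ and $\eps>0$ there is a constant $C$ such that, for all large $T$ in the sequence,
\begin{equation}\label{eq:crit}
\meas\Big\{y\in[T,2T]:\max_{aU\le u\le bU}|S(u,y)|<e^{-CU}\Big\}\le\eps T .
\end{equation}
Then $Z(T)\ge(1-o(1))\,TU/2\pi$ along the sequence.
\end{theorem}

Let $\bar Z$ be the corresponding count for $\bar F(s)=\sum\bar a_nn^{-s}$, whose deformation is $\overline{\xi_t(\bar s)}$. The zeros of $\xi_t$ are symmetric about the critical line, so with $T'\coloneqq T-\tau dL$ we have
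\begin{equation}\label{eq:dyadic}
\Noff(T)\ge2\sum_{j\ge1}\big(Z(2^{-j}T')+\bar Z(2^{-j}T')\big).
\end{equation}

\subsection{Deducing Theorem \ref{general} from Theorem \ref{criterion}}
We need two lemmas, whose proofs are in Section~\ref{lemmas}. The first says that the coefficients are not too small over a long range.

\begin{lemma}\label{coeff}
Let $0<a<b$. There is a constant $C$ such that for every large $U$ some $n$ with $aU\le\log n\le bU$ has $|a_n|\ge e^{-CU}$.
\end{lemma}

\begin{lemma}\label{small}
Let $0<\eps<\frac12$, $N\ge2$ and $\log T\ge100\,\eps^{-2}\log^2N$. For every Dirichlet polynomial $D(y)=\sum_{n\le N}c_nn^{-iy}$,
\[
\meas\big\{y\in[T,2T]:|D(y)|<N^{-16/\eps}\max_n|c_n|\big\}\ll\eps T,
\]
with an absolute implicit constant.
\end{lemma}

Suppose that $U\to\infty$ and $U=o(\sqrt L)$. Given $a$ and $b$, take $n$ from Lemma~\ref{coeff} and put $u=\log n$. Up to an error $O(e^{-\tau U^2/4})$, the block $S(u,y)$ is a Dirichlet polynomial of length $N=e^{2U}$, and one of its coefficients is $a_n$. So Lemma~\ref{small} gives \eqref{eq:crit}, and $Z(T)\gg TU$.

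If $Z(T)=o(T\sqrt L)$ along some sequence, we could choose such a $U$ with $Z(T)=o(TU)$ along that sequence, a contradiction. Hence $Z(T)\gg T\sqrt L$, and Theorem~\ref{general} follows from \eqref{eq:dyadic}. \qed

\subsection{Deducing Theorem \ref{euler} from Theorem \ref{criterion}}
Fix $0<a<b<\frac12$. We will show that
\begin{equation}\label{eq:goal}
\max_{aL\le u\le bL}|S(u,y)|\gg T^{-2}
\end{equation}
for all $y\in[T,2T]$ outside a set of measure $o(T)$. Then Theorem~\ref{criterion} applies with $U=L/2$, to both $F$ and $\bar F$. By \eqref{eq:dyadic} we get $\Noff(T)\ge(1-o(1))TL/\pi$, and Theorem~\ref{euler} follows from Lemma~\ref{count}.

Put $\delta\coloneqq\frac14\min(a,b-a,1-2b)$, and fix a smooth function $w\ge0$, not identically zero, supported in $[a+\delta,b-\delta]$. Let $k(v)\coloneqq e^{-\tau v^2/4}$ and
\[
W(v)\coloneqq\sqrt{\frac\tau{4\pi}}\int w(u/L)k(v-u)\,du=w(v/L)+O(1/L).
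\]
Fourier inversion gives $W(v)=\int\phi(\nu)e^{i\nu v/L}\,d\nu$, where $\phi(\nu)\ll_A(1+|\nu|)^{-A}$ for every $A$, uniformly in $L$. By \eqref{eq:hyp} we have $b(n)\ll n^{1/2}$, so $1/F(s)=\sum a'_rr^{-s}$ converges absolutely at $s=2$. Define $c_\nu(n)$ and $\lambda(n)$ by
\[
\sum_n\frac{c_\nu(n)}{n^s}=\frac{F(s-i\nu/L)}{F(s)},\qquad
\sum_n\frac{\lambda(n)}{n^s}=\frac1{F(s)}\sum_n\frac{a_nW(\log n)}{n^s}.
\]
Then $c_\nu$ is multiplicative and $\lambda(n)=\int\phi(\nu)c_\nu(n)\,d\nu$.

\subsubsection*{The size of $\lambda$}
The first Lebedev-Milin inequality \cite[Ch.~5]{Dur} says that $\sum|\beta_j|^2\le\exp\sum j|\alpha_j|^2$ whenever $\sum_{j\ge0}\beta_jz^j=\exp\sum_{j\ge1}\alpha_jz^j$. Applying it to each Euler factor gives
\[
\log\sum_n\frac{|c_\nu(n)|^2}{n^{1+1/L}}\le\sum_{p,j}\frac{j|b(p^j)|^2\,|p^{ij\nu/L}-1|^2}{p^{j(1+1/L)}} .
\]
By \eqref{eq:hyp}, the terms with $V<\log p^j\le2V$ contribute $O(\min(1,\nu^2V^2/L^2)e^{-V/L})$. Summing over dyadic $V$ gives $O(\log(2+|\nu|))$. By Minkowski's inequality,
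\begin{equation}\label{eq:lam2}
\sum_n|\lambda(n)|^2n^{-1-1/L}\ll1 .
\end{equation}
Next, $c_\nu(p)=a_p(p^{i\nu/L}-1)$. Also $\sum_{m>1}|c_\nu(m)|m^{-2}\ll|\nu|/L$, because these $c_\nu(m)$ are the coefficients of $(F(s-i\nu/L)-F(s))/F(s)$. Hence
\begin{equation}\label{eq:lamp}
\lambda(p)=a_p\Big(w\Big(\frac{\log p}L\Big)+O\Big(\frac1L\Big)\Big),\qquad
\lambda(pm)\ll\frac{|a_p|m^2}L\quad(1<m<p).
\end{equation}

\subsubsection*{A correlation with the primes}
Consider
\[
Y(y)\coloneqq\sum_{T^a<p\le T^b}\frac{\bar a_p}p\sum_{n=1}^\infty\lambda(n)\Big(\frac np\Big)^{-iy}k\Big(\log\frac np\Big).
\]
The terms with $n>pT^\delta$ contribute $O(1/T)$. By \eqref{eq:hyp} and \eqref{eq:lamp}, those with $n=p$ contribute $\kappa_0+o(1)$, where $\kappa_0\coloneqq\kappa\int w(v)\,dv/v>0$. Those with $n=pm$ and $1<m\le T^\delta$ contribute $O(1/L)$.

In the remaining terms $p\nmid n$, so the fractions $n/p$ are distinct. Their logarithms are $1/T$-separated, since $2b+\delta<1$. By the mean value theorem \cite{MV}, the mean square of this part over $[T,2T]$ is
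\[
\ll\sum_{n\le T}\frac{|\lambda(n)|^2}n\sum_{T^a<p\le T^b}\frac{|a_p|^2}p\cdot\frac np\,k\Big(\log\frac np\Big)^2 .
\]
By \eqref{eq:hyp}, $\sum_{x<p\le ex}|a_p|^2/p\to0$ as $x\to\infty$. So the inner sum is $o(1)$ uniformly in $n$, and the mean square is $o(1)$ by \eqref{eq:lam2}. Therefore $|Y(y)|\ge\kappa_0/2$ outside a set of measure $o(T)$.

\subsubsection*{Conclusion}
We expand $\lambda$ and use the identity
\[
k(z-u)k(z-v)=e^{-\tau(u-v)^2/8}\exp\Big(-\frac\tau2\Big(z-\frac{u+v}2\Big)^2\Big).
\]
With $v=\log(p/r)$, this gives
\[
Y(y)=\sqrt{\frac\tau{4\pi}}\sum_{T^a<p\le T^b}\frac{\bar a_p}p\sum_{r=1}^\infty a'_re^{iyv}\int w(u/L)e^{-\tau(u-v)^2/8}S\Big(\frac{u+v}2,y\Big)\,du .
\]
Here $S\ll T$ and $a'_r\ll r^2\le Te^{2(u-v)}$, so the range $|u-v|>\delta L$ contributes $O(1/T)$. In the rest we have $r\le T^{1/2}$ and $aL\le\frac{u+v}2\le bL$. Thus
\[
|Y(y)|\ll T^2\max_{aL\le u\le bL}|S(u,y)|+1/T,
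\]
which proves \eqref{eq:goal}. \qed

\section{Proof of Theorem \ref{criterion}}

For large $y$ put $G(y)\coloneqq\log|\gamma(iy)|$ and $\ell(y)\coloneqq\Re\frac{\gamma'}\gamma(iy)$. Stirling's formula gives $\ell(y)=\frac d2\log y+O(1)$, $G'(y)\ll1$, $G''(y)\ll1/y$, and
\begin{equation}\label{eq:stirling}
\log|\gamma(\sigma+iv)|=G(y)+\ell(y)\sigma+O\big(|v-y|+\sigma^2/y\big)
\end{equation}
for $|\sigma|\le y$ and $|v-y|\le y/4$. Define
\[
\Theta(x+iy)\coloneqq\log|\xi_t(x+iy)|-G(y)-\frac{x^2}\tau,\qquad x(u,y)\coloneqq\frac\tau2(\ell(y)-u).
\]
In the sense of distributions,
\begin{equation}\label{eq:laplace}
\Delta\Theta=2\pi\sum_\rho\delta_\rho-\frac2\tau-G''(y).
\end{equation}
The error term in \cite[Thm.~4]{Do} is too large in the range that we need. We replace that approximation by two inequalities.

\begin{lemma}\label{compare}
Let $y$ be large, $u$ real, and $x=x(u,y)$.
\begin{enumerate}[(i)]
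\item We have $\Theta(x+iy)\le2u+O(1)$.
\item If $|u|\le d\log y$, then
\[
|S(u,y)|\ll\int_{|v-y|\le y/4}\exp\Big(\Theta(x+iv)-\frac{(v-y)^2}{3\tau}\Big)\,dv+e^{-y}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:conv} with $c=2$ and \eqref{eq:stirling},
\[
|\xi_t(x+iy)|\ll e^{(x-2)^2/\tau}\int|\gamma(2+iv)|e^{-(v-y)^2/\tau}\,dv\ll e^{(x-2)^2/\tau+G(y)+2\ell(y)} .
\]
Since $2\ell(y)-4x/\tau=2u$, this is (i).

For (ii), termwise integration gives
\[
S(u,y)=\frac1{i\sqrt{2\pi\tau}}\int_{(2)}\frac{\xi(s)}{\gamma(s)}\exp\Big(u(s-iy)+\frac{(s-iy)^2}{2\tau}\Big)\,ds .
\]
Restrict to $|\Im s-y|\le y/4$, insert \eqref{eq:inv}, and restrict to $|r|\le y/10$. For each $r$, move the segment of integration to $\Re s=\sigma\coloneqq x-r$. On the horizontal connecting segments $|\Re s|\le y/8$, so $\Re\big((s-iy)^2\big)\le-3y^2/64$. By Lemma~\ref{count} and Stirling's formula, these segments and the discarded tails contribute $O(e^{-cy^2})$ for some $c>0$.

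What remains is an integral over $\sigma$ and $v=\Im s$. By \eqref{eq:stirling}, its integrand is at most $|\xi_t(x+iv)|e^{-G(v)}$ times the exponential of
\[
-\frac{(x-\sigma)^2}\tau+(u-\ell(y))\sigma+\frac{\sigma^2-(v-y)^2}{2\tau}+O\Big(|v-y|+\frac{\sigma^2}y\Big).
\]
The terms linear in $\sigma$ cancel by the choice of $x$. So this expression is at most $-x^2/\tau-(\sigma^2+(v-y)^2)/3\tau+O(1)$. Integrating over $\sigma$ gives (ii).
\end{proof}

\subsection{Deducing Theorem \ref{criterion} from Lemma \ref{compare}}
Fix $\varphi\in C_c^\infty((0,1)^2)$ with $0\le\varphi\le1$. Let $J$ be a large integer; dependence on $J$ will be shown explicitly. Call $y$ \emph{good} if each interval $[jU/J,(j+1)U/J]$, $0\le j<J$, contains a $u$ with $|S(u,y)|\ge e^{-CU}$. By \eqref{eq:crit} we can choose $C=C(J)$ so that all $y\in[T,2T]$ outside a set of measure $T/J^2$ are good.

For such $u$ and $y$, Lemma~\ref{compare}(i) shows that $\Theta\le2U+O(1)$ throughout the integral in Lemma~\ref{compare}(ii). Hence there is a $v=y+O_J(\sqrt U)$ with
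\begin{equation}\label{eq:contact}
\Theta(x(u,y)+iv)\ge-O_J(U).
\end{equation}

For all $y_0\in[T,2T-U]$ outside a set of measure $T/J$, the points $y_0+jU/J$, $0\le j<J$, are all good. For such $y_0$ consider the box
\[
B\coloneqq\Big\{\frac\tau2\Big(\frac d2L-\alpha U\Big)+i(y_0+\beta U):0\le\alpha,\beta\le1\Big\}.
\]
When $T$ is large in terms of $J$, this box is covered by $J^2$ discs of radius $r\asymp U/J$ whose centers satisfy \eqref{eq:contact}. On these discs $\Theta\le O(U)$. By \eqref{eq:laplace} we have $\Delta\Theta\ge-O(1)$, so the mean of $\Theta$ over each disc is at least $-O_J(U)-O(r^2)$. The mean of $|\Theta|$ over each disc is therefore $O(r^2)$, and
\[
\iint_B|\Theta|\,dx\,dy\ll J^2r^4\ll U^4/J^2 .
\]

Regard $\varphi(\alpha,\beta)$ as a function on $B$. Its Laplacian is $O(U^{-2})$, and $dx\,dy=\frac\tau2U^2\,d\alpha\,d\beta$. Testing \eqref{eq:laplace} against it gives
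\[
2\pi\sum_\rho\varphi(\rho)=U^2\Big(\iint\varphi\,d\alpha\,d\beta+O(J^{-2})+o(1)\Big).
\]
On the support of $\varphi$ we have $\Re\rho\ge\frac\tau2(1-\alpha)U>\frac12$, so all these zeros are counted by $Z(T)$. Now integrate over $y_0$. A given zero lies in $B$ for a set of $y_0$ of measure at most $U$. Thus
\[
2\pi Z(T)\ge TU\Big(\iint\varphi\,d\alpha\,d\beta-O(1/J)-o(1)\Big).
\]
Let $T\to\infty$, then $J\to\infty$, and finally $\iint\varphi\to1$. \qed

\section{Proof of Theorem \ref{example}}

\subsection{Construction of $F$}
Fix $d\ge3$ and put
\[
\gamma(s)\coloneqq\Gamma\Big(\frac d2(s+1)\Big),\qquad g(x)\coloneqq\frac2d\,xe^{-x^{2/d}},
\]
so that $\int_0^\infty g(x)x^{s-1}\,dx=\gamma(s)$ for $\Re s>-1$. Let
\[
K(x)\coloneqq\frac2d\,x\sum_{j=0}^\infty\frac{(-x^{2/d})^j}{j!\,\Gamma(j+3d/2)}=\frac2d\,x^{1/d-1/2}J_{3d/2-1}(2x^{1/d}).
\]
Since $\gamma(2+2j/d)=\Gamma(j+3d/2)$, termwise integration gives
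\begin{equation}\label{eq:hankel}
\int_0^\infty K(xz)g(\lambda x)\,dx=\lambda^{-1}g(z/\lambda)\qquad(\lambda>0,\ \Re z>0).
\end{equation}
The standard bound $J_\nu(w)\ll_\nu|w|^{-1/2}e^{|\Im w|}$ and the assumption $d\ge3$ give
\begin{equation}\label{eq:K}
K(x)\ll\min(|x|,|x|^{-1/3})\exp\big(|\arg x|\,|x|^{1/3}\big)\qquad(|\arg x|<\pi).
\end{equation}

For $\psi$ holomorphic in $\Re z>0$ and $0<\vartheta\le\pi/4$, write
\[
\mathcal A[\psi]\coloneqq\int_0^{\infty e^{i\vartheta}}\frac{\psi(z)\,dz}{e^{-2\pi iz}-1}+\int_0^{\infty e^{-i\vartheta}}\frac{\psi(z)\,dz}{e^{2\pi iz}-1}.
\]
In all our uses the integrals converge absolutely, and by Cauchy's theorem they do not depend on $\vartheta$. If $\psi(z)\ll|z|\exp(|\Im z|-|z|^c)$ for $|\arg z|\le\pi/4$ and some $c>0$, the residue theorem gives the Abel-Plana formula
\begin{equation}\label{eq:AP}
\sum_{n=1}^\infty\psi(n)=\int_0^\infty\psi(x)\,dx+\mathcal A[\psi].
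\end{equation}

For $0<a\le1$ let $\mathcal B_a$ be the real Banach space of holomorphic functions on $\Re z>0$ with $f(\bar z)=\overline{f(z)}$ and
\[
\|f\|_a\coloneqq\sup_{\Re z>0}|f(z)|(1+|z|)^{-a}e^{-|\Im z|}<\infty .
\]
Define $\mathcal Kf(x)\coloneqq\mathcal A[f(z)K(xz)]$, where $\mathcal A$ always acts in the variable $z$. We prove the following lemma in Section~\ref{lemmas}.

\begin{lemma}\label{compact}
The operator $\mathcal K$ maps $\mathcal B_a$ boundedly into $\mathcal B_{2a/3}$, and it is compact on $\mathcal B_1$. Moreover $\mathcal Kf(x)\ll_f|x|$ for $|x|\le1$.
\end{lemma}

The function $g$ lies in every $\mathcal B_a$. By the Fredholm alternative, $I-\mathcal K$ either has a nonzero kernel in $\mathcal B_1$ or is invertible. In both cases there are a nonzero $f\in\mathcal B_1$ and $c_0\in\{0,1\}$ with
\begin{equation}\label{eq:fred}
f=\mathcal Kf+c_0g .
\end{equation}
Repeated use of Lemma~\ref{compact} shows that $f$ lies in every $\mathcal B_a$, and also that $f(z)\ll|z|e^{|\Im z|}$. Put $a_n\coloneqq f(n)$ and $F(s)\coloneqq\sum a_nn^{-s}$. The $a_n$ are real and $O_\eps(n^\eps)$. They are not all zero, by Carlson's theorem, because $f$ has exponential type less than $\pi$.

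Let $\theta(\lambda)\coloneqq\sum a_ng(\lambda n)$ for $\lambda>0$. Apply \eqref{eq:AP} to $f(z)g(\lambda z)$, and insert \eqref{eq:fred} into the integral over $(0,\infty)$. We may interchange that integral with $\mathcal A$, because $K(xz)\ll|xz|e^{2|xz|^{1/d}}$,
\[
2|xz|^{1/d}\le\tfrac12(\lambda x)^{2/d}+2|z/\lambda|^{2/d},
\]
and $2/d<1$. By \eqref{eq:hankel} the result is
\[
\theta(\lambda)=\mathcal A[f(z)g(\lambda z)]+\lambda^{-1}\mathcal A[f(z)g(z/\lambda)]+c_0\int_0^\infty g(x)g(\lambda x)\,dx .
\]
In other words,
\begin{equation}\label{eq:theta}
\theta(\lambda)=A(\lambda)+\lambda^{-1}A(1/\lambda),\quad
A(\lambda)\coloneqq\mathcal A[f(z)g(\lambda z)]+\frac{c_0}2\int_0^\infty g(x)g(\lambda x)\,dx .
\end{equation}
Hence $\theta(1/\lambda)=\lambda\theta(\lambda)$. Also $\theta(\lambda)\ll\exp(-\frac12\lambda^{2/d})$ for $\lambda\ge1$. So
\[
\xi(s)\coloneqq\int_0^\infty\theta(\lambda)\lambda^{s-1}\,d\lambda
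\]
is entire of finite order, satisfies $\xi(s)=\xi(1-s)$, and equals $\gamma(s)F(s)$ for $\Re s>1$. Thus $F$ is an entire member of $\mathcal S^\sharp$ of degree $d$.

\subsection{Zeros on the critical line}
For $|\Re s|<1$ the Mellin transform of $A$ converges absolutely and equals
\[
h(s)\coloneqq\gamma(s)E(s),\qquad E(s)\coloneqq\mathcal A[f(z)z^{-s}]+\frac{c_0}2\gamma(1-s).
\]
By \eqref{eq:theta}, on the critical line we have $\xi(s)=h(s)+h(1-s)=2\Re h(s)$.

The function $E$ is holomorphic for $\Re s<1$. The point of the construction is that it grows to the left like an $L$-function of degree one. To see this, let $s=\sigma+iy$ with $\sigma\le\frac12$ and $y\ge2$, and take $\vartheta=1/y$. On the rays $z=re^{\pm i\vartheta}$ we have $|z^{-s}|\le er^{-\sigma}$, so
\begin{equation}\label{eq:E}
\mathcal A[f(z)z^{-s}]\ll\int_0^\infty\frac{r^{1-\sigma}e^{r\sin\vartheta}}{e^{2\pi r\sin\vartheta}-1}\,dr\ll\Gamma(1-\sigma)(2y)^{2-\sigma}.
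\end{equation}

Define an entire function $h_t$ by \eqref{eq:conv}, with $c=\frac12$ and with $h$ in place of $\xi$. Then $\xi_t=2\Re h_t$ on the critical line. Put $q\coloneqq h_t/\gamma$ and $X\coloneqq L^2$. We claim that for $T\le y\le2T$,
\begin{align}
\log|q(s)|&\le O(L^4)\qquad(|s-iy|\le5X),\label{eq:q1}\\
\log|q(-X+iy)|&\le XL+O(X\log L),\label{eq:q2}\\
\int_y^{y+L}\max\big(0,-\log|q(\tfrac12+iv)|\big)\,dv&\ll L^3.\label{eq:q3}
\end{align}

The bound \eqref{eq:q1} follows by estimating the integral trivially, using \eqref{eq:stirling} and \eqref{eq:E}. For \eqref{eq:q2}, move the part $|\Im w-y|\le y/4$ of the contour to $\Re w=-X$. The other parts contribute $O(e^{-cT^2})$. On the new segment $\log|E(w)|\le XL+O(X\log L)$ by \eqref{eq:E}, and $\gamma(w)/\gamma(-X+iy)\ll e^{O(|\Im w-y|)}$ by \eqref{eq:stirling}. This gives \eqref{eq:q2}.

For \eqref{eq:q3}, take $u$ to be a large negative constant. Then the first nonzero term dominates $S(u,y)$, so $|S(u,y)|\gg1$. By Lemma~\ref{compare} there is a point $s_y=iy+O(L)$ with $\Theta(s_y)\ge-O(1)$. By \eqref{eq:stirling} and Lemma~\ref{compare}(i), the modulus of $\xi_t/\gamma$ is at least $e^{-O(L^2)}$ at $s_y$, and at most $e^{O(L^2)}$ on any disc of radius $O(L)$ about $s_y$. Dividing out the $O(L^2)$ zeros in such a disc and applying the Borel-Carath\'eodory theorem, as in \cite[\S3.9]{Ti}, we find that $\int_y^{y+L}\big|\log|(\xi_t/\gamma)(\frac12+iv)|\big|\,dv\ll L^3$. Since $2|q|\ge|\xi_t/\gamma|$ on the critical line, \eqref{eq:q3} follows.

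By \eqref{eq:q3} we can choose $T_1\in[T,T+L]$ and $T_2\in[2T-L,2T]$, not ordinates of zeros of $q$, with $\log|q(\frac12+iT_j)|\ge-O(L^2)$. By \eqref{eq:q1} and Jensen's formula, the real part of $q(x+iT_j)/q(\frac12+iT_j)$ vanishes $O(L^4)$ times for $-X\le x\le\frac12$. So $\arg q$ changes by $O(L^4)$ along any part of these two segments.

Write $q(\frac12+iy)=\varrho(y)e^{i\beta(y)}$ with $\varrho$ and $\beta$ real analytic, allowing $\varrho$ to change sign. Let $I(x)\coloneqq\int_{T_1}^{T_2}\log|q(x+iy)|\,dy$. This function is continuous, and for all but finitely many $x\in[-X,\frac12]$ its derivative is the change of $\arg q$ from $x+iT_1$ to $x+iT_2$. Apply the argument principle to the rectangle $[x,\frac12]\times[T_1,T_2]$, indented to the left at any zeros on its right side. The indentations contribute negatively, so
\[
\beta(T_2)-\beta(T_1)\ge I'(x)-O(L^4).
\]
Averaging over $x$ and using \eqref{eq:q2} and \eqref{eq:q3}, we get
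\[
\beta(T_2)-\beta(T_1)\ge\frac{I(\frac12)-I(-X)}{X+\frac12}-O(L^4)\ge-TL-O(T\log L).
\]
Meanwhile $\arg\gamma(\frac12+iy)$ increases by $\frac d2TL+O(T)$. Since
\[
\xi_t(\tfrac12+iy)=2|\gamma(\tfrac12+iy)|\,\varrho(y)\cos\big(\arg\gamma(\tfrac12+iy)+\beta(y)\big),
\]
there are at least $\frac{d-2}{2\pi}TL-O(T\log L)$ distinct zeros on the critical line with $T<y<2T$. Summing over dyadic ranges and including the complex conjugates gives
\[
N_t(T)-\Noff(T)\ge\Big(\frac{d-2}\pi-o(1)\Big)T\log T .
\]
Theorem~\ref{example} now follows from Lemma~\ref{count}. \qed

\section{Proof of Lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{count}]
The stated upper bound holds for $\xi$, by Stirling's formula, the functional equation and boundedness in vertical strips. It passes to $\xi_t$ by \eqref{eq:conv} with $c=\Re s$. So the subharmonic functions $u_T(s)\coloneqq\log|\xi_t(Ts)|/(TL)$ satisfy $u_T(s)\le\frac d2|\Re s|+o(1)$ locally uniformly.

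We have $\log|\xi(T)|=\frac d2TL+O(T)$. In \eqref{eq:inv} with $s=T$, the range $|r|>T^{2/3}$ contributes $o(1)$. Hence there are points $s_T\to1$ with $u_T(s_T)\ge\frac d2-o(1)$. By symmetry there are also such points tending to $-1$.

By the compactness theorem for subharmonic functions \cite[Thm.~4.1.9]{Ho}, every sequence $T\to\infty$ has a subsequence along which $u_T$ converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $u$. It satisfies $u\le\frac d2|\Re s|$ and $u(\pm1)\ge\frac d2$. The maximum principle in each half-plane forces $u=\frac d2|\Re s|$. So the measures $\frac1{2\pi}\Delta u_T$ converge weakly to $\frac d{2\pi}$ times length on the imaginary axis. The limit gives mass $d/\pi$ to the unit disc and no mass to its boundary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coeff}]
Choose $a<a'<b'<b$. Fix $A>1$ so large that $a'A>a(A+2)$ and $|F|\asymp1$ on $\Re s=A+1$. Put $y\coloneqq e^{a'U/d}$, $Y\coloneqq e^{b'U}$ and $s\coloneqq-A+iy$. By the functional equation,
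\[
|F(s)|\asymp y^{d(A+1/2)},\qquad F(-A-1+iv)\ll(1+|v|)^{d(A+3/2)}.
\]
Let $V(x)\coloneqq\frac1{2\pi i}\int_{(1)}x^{-w}e^{w^2}\,dw/w$, so that $V(x)\ll_B(1+x)^{-B}$ for every $B\ge0$. Moving the contour to $\Re w=-1$, we get
\[
\sum_n\frac{a_n}{n^s}V\Big(\frac nY\Big)=\frac1{2\pi i}\int_{(A+2)}F(s+w)Y^we^{w^2}\frac{dw}w=F(s)+O\Big(1+\frac{y^{d(A+3/2)}}Y\Big).
\]
Since $y^d/Y\to0$, the left side has modulus $\gg e^{a'AU}$. The terms with $\log n<aU$ contribute $O(e^{a(A+2)U})$. Those with $\log n>bU$ contribute $O(1)$, on taking $B$ large. So $\sum_{aU\le\log n\le bU}|a_n|n^A\ge1$ for large $U$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
We construct an approximate inverse of $|D|^2$ on a torus, and show that it is short enough for the mean value theorem to apply.

Let $\mathcal N$ be the set of positive integers with no prime factor exceeding $N$. The completely multiplicative functions $\chi\colon\mathcal N\to\{|z|=1\}$ form a finite-dimensional torus, which we give Haar probability measure. Let $H$ be the closed subspace of $L^2$ with orthonormal basis $e_n(\chi)=\chi(n)$, $n\in\mathcal N$. Let $H_X$ be the span of the $e_n$ with $n\le X$, and let $\Psi(X)\coloneqq\dim H_X$.

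Put $\sigma\coloneqq\eps/\log N$ and $\eta\coloneqq N^{-8/\eps}$, so that $\eta\le\eps$. We may assume that $\sum|c_n|n^\sigma=1$. Write $D(\chi)\coloneqq\sum c_n\chi(n)$ and $D_*(\chi)\coloneqq\sum c_nn^\sigma\chi(n)$. Both have modulus at most $1$, and $D(y)$ is the value of $D(\chi)$ at $\chi(n)=n^{-iy}$. Let $M$ be multiplication by $D_*$ on $H$, and set
\[
R\coloneqq(M^*M+\eta^2)^{-1},\qquad P\coloneqq MRM^* .
\]
Then $\|R\|\le\eta^{-2}$, $0\le P\le I$, and $M^*(I-P)M=\eta^2M^*MR\le\eta^2$.

\emph{Step 1: the Mahler measure.} The polynomial $D_*$ has degree at most $k_p\coloneqq\lfloor\log N/\log p\rfloor$ in $\chi(p)$. For $n=\prod p^{\nu_p}\le N$, Mahler's inequality \cite{Ma} says that
\[
|c_n|n^\sigma\le\prod_p\binom{k_p}{\nu_p}\cdot\exp\int\log|D_*| .
\]
We have $\binom k\nu\le p^{2\nu}(1+p^{-2})^k$ and $\sum_p1/(p^2\log p)<1$, so the product is at most $N^3$. Some $n$ has $|c_n|n^\sigma\ge1/N$. Hence $\int\log|D_*|\ge-4\log N$.

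\emph{Step 2: a dimension count.} Choose an orthonormal basis $(f_j)$ of $H_{X/N}$ for which the vectors $Mf_j\in H_X$ are orthogonal. We have $\sum_j|f_j(\chi)|^2=\Psi(X/N)$ for all $\chi$. So Jensen's inequality gives
\[
\sum_j\log\|Mf_j\|\ge\sum_j\int|f_j|^2\log|D_*|\ge-4\Psi(X/N)\log N .
\]
Since $\|Mf_j\|\le1$, at least $(1-\eps)\Psi(X/N)$ indices have $\|Mf_j\|^2\ge\eta$. For these, $v_j\coloneqq Mf_j/\|Mf_j\|$ satisfies $\langle(I-P)v_j,v_j\rangle\le\eta\le\eps$. Taking the trace over $H_X$, we obtain
\[
\sum_{n\in\mathcal N,\ n\le X}\langle Pe_n,e_n\rangle\ge(1-\eps)^2\Psi(X/N).
\]
Let $(w_n)$ be the probability distribution on $\mathcal N$ proportional to $n^{-2\sigma}$. Integrating against $X^{-2\sigma-1}\,dX$ gives
\begin{equation}\label{eq:trace}
\sum_nw_n\langle Pe_n,e_n\rangle\ge(1-\eps)^2N^{-2\sigma}\ge1-4\eps .
\end{equation}

\emph{Step 3: the approximate inverse.} The unit vector $k_\chi\coloneqq\sum_n\sqrt{w_n}\,\overline{\chi(n)}e_n$ satisfies $M^*k_\chi=\overline{D(\chi)}k_\chi$. So, with $B(\chi)\coloneqq\langle Rk_\chi,k_\chi\rangle$,
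\[
|D(\chi)|^2B(\chi)=\langle Pk_\chi,k_\chi\rangle\in[0,1].
\]
The mean of this function is the left side of \eqref{eq:trace}. Hence $\|1-|D|^2B\|_2^2\le4\eps$.

Write $R_{m,n}\coloneqq\langle Re_n,e_m\rangle$. Then $B(\chi)=\sum\beta_{a,b}\chi(a)\overline{\chi(b)}$, summed over coprime $a,b\in\mathcal N$, where $\beta_{a,b}=(ab)^{-\sigma}\sum_lw_lR_{al,bl}$. By the Cauchy-Schwarz inequality,
\[
\sum_{a,b}b^{2\sigma}|\beta_{a,b}|^2\le\sum_{a,b,l}w_{al}|R_{al,bl}|^2=\sum_mw_m\sum_n|R_{m,n}|^2\le\eta^{-4}.
\]
The same holds with $a^{2\sigma}$ in place of $b^{2\sigma}$. Let $B_0$ be the part of $B$ with $a,b\le T^{1/4}$. Our assumption on $T$ gives $T^{-\sigma/2}\le N^{-50/\eps}$, so $\|B-B_0\|_2^2\le2\eta^{-4}T^{-\sigma/2}\le\eps$. Thus
\[
\|1-|D|^2B_0\|_2^2\ll\eps,\qquad\|B_0\|_2^2\le\eta^{-4}.
\]

\emph{Step 4: return to $[T,2T]$.} Both $1-|D|^2B_0$ and $B_0$ involve only fractions $a/b$ with $a,b\le NT^{1/4}\le T^{1/2}$. The logarithms of these fractions are $1/T$-separated. By \cite{MV}, the mean squares of the two functions along $\chi(n)=n^{-iy}$, $T\le y\le2T$, are therefore $O(\eps)$ and $O(\eta^{-4})$. On the set in the lemma we have $|D|\le\eta^2$, and so
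\[
1\le2\big|1-|D|^2B_0\big|^2+2\eta^8|B_0|^2 .
\]
Integrating shows that this set has measure $O((\eps+\eta^4)T)=O(\eps T)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compact}]
Let $\|f\|_a\le1$. Conjugation exchanges the two rays in $\mathcal A$, so $\mathcal Kf(\bar x)=\overline{\mathcal Kf(x)}$. Taking $\vartheta=\pi/4$ and using the series for $K$, we see that $\mathcal Kf(x)/x$ is an entire function of $x^{2/d}$, bounded on compact sets uniformly in $f$. This proves the last assertion.

Now let $\Re x>0$ and $|x|\ge1$. Take $\vartheta\coloneqq\frac12\max(|\arg x|,|x|^{-1/2})$. For $z=re^{\pm i\vartheta}$ we have $|\arg(xz)|\le3\vartheta$ and
\[
|e^{\mp2\pi iz}-1|\gg e^{2\pi r\sin\vartheta}\min(1,\dist(z,\mathbb Z)).
\]
Since $3(|x|r)^{1/3}\le r+2|x|^{1/2}$, the total exponent coming from $f$, from \eqref{eq:K} and from this denominator is at most
\[
3\vartheta(|x|r)^{1/3}-(2\pi-1)r\sin\vartheta\le2\vartheta|x|^{1/2}-\vartheta r\le|\Im x|+1-\vartheta r .
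\]
Therefore
\[
\mathcal Kf(x)\ll e^{|\Im x|}\int_0^\infty\frac{(1+r)^a\min\big(|x|r,(|x|r)^{-1/3}\big)e^{-\vartheta r}}{\min(1,\dist(re^{i\vartheta},\mathbb Z))}\,dr .
\]
For $r\le\frac12$ the denominator is $r$, and this range contributes $O(1)$ to the integral. On each interval $[n-\frac12,n+\frac12]$ with $n\ge1$, the reciprocal of the denominator has integral $O(\log(2/\vartheta))$. So these intervals contribute
\[
\ll|x|^{-1/3}\log\frac2\vartheta\sum_{n\ge1}n^{a-1/3}e^{-\vartheta n}\ll|x|^{-1/3}\vartheta^{-a-2/3}\log\frac2\vartheta\ll|x|^{a/2}\log(2|x|).
\]
Hence $\|\mathcal Kf\|_{2a/3}\ll_a1$.

Finally, let $(f_n)$ be bounded in $\mathcal B_1$. By the first paragraph and Montel's theorem, a subsequence of $(\mathcal Kf_n)$ converges uniformly on bounded subsets of the half-plane. It is bounded in $\mathcal B_{2/3}$, so it converges in $\mathcal B_1$.
\end{proof}

\end{document}
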